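\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BU}{\mathbb{U}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cG}{\check{G}}
\newcommand{\bM}{\breve{\mathrm{M}}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\wo}{\mathbin{\widehat{\otimes}}}
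\newcommand{\et}{\textup{\'et}}
\newcommand{\pet}{\textup{p\'et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cr}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\lan}{\mathrm{lan}}
\newcommand{\bd}{\mathrm{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Eich}{Eich}

\title[Eichler integrals on the Drinfeld tower]{Eichler integrals and the $p$-adic cohomology of the Drinfeld tower with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

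\begin{document}

\begin{abstract}
Extending a theorem of Colmez, Dospinescu and Nizio{\l} to all regular weights, Vanhaecke showed that the Galois multiplicities in the \'etale cohomology of the symmetric powers of the universal local system on the Drinfeld tower are given by the $p$-adic Langlands correspondence. We give a short proof. We represent cohomology classes by Eichler integrals with values in a sheaf of de Rham periods. This removes the need for a comparison theorem with coefficients, and maps Breuil's spaces of logarithmic functions directly into the cohomology. A dimension count then excludes all other Galois representations. The proof covers the exceptional crystalline representations, which the first statement of the theorem omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. We write $\sG\supset\sW\supset I$ for the absolute Galois group of $\Qp$, its Weil group and its inertia group, and $C$ for the completion of $\overline{\mathbb{Q}}_p$. Put $G=\GL_2(\Qp)$ and $\cG=D^\times$, where $D$ is the quaternion division algebra over $\Qp$. Coefficients lie in a finite extension $L$ of $\Qp$ containing a square root $\varpi$ of $p$. We set $|p|^{1/2}=\varpi^{-1}$ and fix an isomorphism $D\otimes L\cong \mathrm{M}_2(L)$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$ and corresponds to $x|x|$ by class field theory. The aim of this article is to give a simpler proof of the main theorem of \cite{V1}.

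\subsection{The Drinfeld tower and its local system}
Let $\BH=\mathbb{P}^1_{\Qp}\setminus\mathbb{P}^1(\Qp)$, and let $(\bM^n_C)_{n\geq0}$ be Drinfeld's tower over $\bM^0_C=\BH_C\times\Z$ \cite{Dr}. The group $\sW\times G\times\cG$ acts on it. The connected components of the tower form a $\Qp^\times$-torsor, on which this group acts through $\nu=\mathrm{rec}\cdot\det^{-1}\cdot\nrd$. The quotient $\bM^n_C/p^{\Z}$ has a model $X_n$ over $\Qp$. It is a Stein curve, finite \'etale and Galois over $\BH$, and its Galois group is a quotient of $\cG/p^{\Z}$.

Let $\BV$ be the rational Tate module of the universal formal group, with coefficients extended to $L$. As in \cite{V1}, we normalize the actions by $|\det^{-1}\cdot\nrd|^{1/2}$ and regard $\BV$ as a local system on the $X_n$; formula \eqref{eq:model} makes this explicit. \'Etale cohomology is obtained by inverting $p$ in the cohomology of an invariant lattice, and
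\[
H^1_{\et}(\bM^\infty_C,\Sym\BV(1))=\bigoplus_{j\geq0}\varinjlim_nH^1_{\et}(\bM^n_C,\Sym^j\BV(1)).
\]

\subsection{\'Etale cohomology and the $p$-adic Langlands correspondence}
\subsubsection{Objects attached to a de Rham representation}
Let $V$ be a two-dimensional de Rham representation of $\sG$ with Hodge--Tate weights $0\leq\lambda_1<\lambda_2$, and let $\WD(V)$ be its Weil--Deligne representation. We call $V$
\begin{itemize}
\item \emph{cuspidal} if $\WD(V)$ is absolutely irreducible;
\item \emph{special} if $N\neq0$ on $\WD(V)$;
\item \emph{exceptional} if $N=0$ and $\WD(V)\cong\chi\oplus\chi|\cdot|$ for some character $\chi$.
\end{itemize}
These three terms always include the conditions on dimension and weights.

Let $\Pi(V)$ be the unitary Banach representation of $G$ attached to $V$ \cite{C2,CDP}. If $V$ is absolutely irreducible, then $\Pi(V)$ is admissible and absolutely irreducible, and it determines $V$. The classical correspondence is normalized so that $\Pi(V)^{\lalg}=\LL^\infty(V)\otimes\Sym^{\lambda_2-\lambda_1-1}\otimes\det^{\lambda_1}$ in the first two cases. Let $\JL^\infty(V)$ be the Jacquet--Langlands transfer of $\LL^\infty(V)$, which we assume to be defined over $L$. For $V$ exceptional, $\JL^\infty(V)$ is the character obtained by giving $\WD(V)$ a nonzero monodromy. Put
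\[
\JL^{\lalg}(V)=\JL^\infty(V)\otimes\Sym^{\lambda_2-\lambda_1-1}\otimes\nrd^{\lambda_1}.
\]

\subsubsection{Main result}
\begin{theo}[Vanhaecke]\label{thm:main}
Let $V$ be an absolutely irreducible $L$-representation of $\sG$ with $\dim V\geq2$, and put $\mathbf{m}(V)=\Hom_{\sW}\bigl(V,H^1_{\et}(\bM^\infty_C,\Sym\BV(1))\bigr)$.
\begin{enumerate}
\item For $V$ cuspidal, special or exceptional, $\mathbf{m}(V)$ is topologically isomorphic to $\Pi(V)'\otimes\JL^{\lalg}(V)$ as a representation of $G\times\cG$.
\item For any other $V$, $\mathbf{m}(V)=0$.
\end{enumerate}
\end{theo}

\begin{rema}\label{rem:main}
\leavevmode
\begin{itemize}
\item The May 2024 text of \cite{V1} places the exceptional representations under (2). That assertion is false for them: they correspond to the value $\infty$ of the $\CL$-invariant, and they do occur. Vanhaecke records this in the sequel \cite[\S1]{V2}. Theorem \ref{thm:main} is the main theorem of \cite{V1} with this one correction.
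\item Each side of (1) has a Banach topology and a weak (stereotype) topology. The weak topology is determined by its restriction to the unit ball. There it is the weak-$*$ topology on the right, and the topology induced by pro-\'etale cohomology on the left. Our isomorphism respects both topologies.
\end{itemize}
\end{rema}

\subsection{Eichler integrals}
Over the complex numbers, a form $f$ of weight $k+2$ gives a cohomology class as follows: solve $F^{(k+1)}=f$, and take the period polynomials of the multivalued function $F$. We do the same in the sheaf $\OB^+_{\dR}$, requiring the coefficients of the periods to satisfy $\varphi=\varpi^{k+2}$. The proof has three steps.
\begin{itemize}
\item Every pro-\'etale class arises in this way, and multiplication by Lubin--Tate periods changes $k$. So the cohomology with coefficients can be read off from the constant coefficient case. In \cite{V1} this step requires Hyodo--Kato and syntomic cohomology with coefficients, and comparison theorems of Bosco.
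\item On $\BH$, the Eichler integrals can be written down using $\log(f/[f^\flat])$. This function behaves like a branch of the logarithm whose value at $p$ is the semistable period, so the Galois and automorphic $\CL$-invariants agree by construction. This replaces Schraen's derived computation, the locally analytic $\mathrm{Ext}$ groups, and the duality and Euler characteristic formula for almost $C$-representations.
\item A large enough subspace of $E\otimes L^2$ contains a pure tensor. This gives (2) without the mod $p$ finiteness theorem of \cite{CDN2} and without computing automorphic multiplicities.
\end{itemize}

Like \cite{V1}, we take as known the constant coefficient case \cite{CDN} and the descriptions of $\Pi(V)$ by functions on $X_n$ and $\BH$. These inputs are stated in Theorems \ref{thm:cdn}, \ref{thm:bs} and \ref{thm:breuil}. We do not reprove the other results of \cite{V1}.

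Several ideas come from earlier work. Recovering \'etale cohomology as the bounded part of pro-\'etale cohomology is due to \cite{CDN}. That paper also proves its vanishing statement by linear algebra, comparing the dimensions of two spaces of Galois homomorphisms, and our dimension count is in the same spirit. Theorem \ref{thm:fund} is a form of Vanhaecke's fundamental diagram, with a different proof. The space $\sF$ of Section \ref{sec:special} is Breuil's \cite{Br}, with $\CL$ left indeterminate.

\subsection{Plan of the article}
The first part describes the local system (Section \ref{sec:periods}), its pro-\'etale cohomology (Section \ref{sec:proet}) and its \'etale cohomology (Section \ref{sec:bounded}). The second part states one proposition common to the cuspidal and special cases (Section \ref{sec:families}), proves it in each case (Sections \ref{sec:cusp} and \ref{sec:special}), and deduces the theorem (Section \ref{sec:end}).

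\part{Eichler integrals and cohomology}

We enlarge $L$ whenever convenient; \S\ref{ssec:tower} explains why this is harmless. The letter $X$ denotes $\BH$ or some $X_n$, and $Y$ denotes $X$ or a nonempty affinoid open of $X$. Functions, forms and de Rham cohomology have coefficients in $L$. The coordinate $z$ of $\BH$ is \'etale on $X$, and $\partial=d/dz$.

\section{Period sheaves and the local system}\label{sec:periods}

\subsection{The reduced de Rham complex}
Fix $k\geq0$. An element $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $G$ acts on functions in weight $-k$ and in weight $k+2$ by
\[
gF=\frac{(a-cz)^k}{(\det g)^{k}|\det g|^{k/2}}\,F\circ g^{-1},\qquad
gf=\frac{\det g}{(a-cz)^{k+2}|\det g|^{k/2}}\,f\circ g^{-1}.
\]
The operator $\partial^{k+1}$ intertwines these two actions. Let $\omega$ be $\CO(X)$ in weight $k+2$. Let $W=W_k$ be the space of polynomials of degree $\leq k$ in weight $-k$. In a tensor product with functions or forms, we write the variable of $W$ as $x$.

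The Taylor polynomial $T(F)=\sum_{i\leq k}\partial^iF\cdot(x-z)^i/i!$ satisfies
\begin{equation}\label{eq:taylor}
dT(F)=\partial^{k+1}F\cdot(x-z)^kdz/k!.
\end{equation}
Expanding in powers of $x-z$ shows two more things. Every $W$-valued primitive of a form $f\,(x-z)^kdz/k!$ is of the shape $T(F)$. Every $W$-valued form is cohomologous to such a form. So if $\cl(f)$ denotes the class of $f\,(x-z)^kdz/k!$, we get the equivariant exact sequence of Schneider and Stuhler \cite[\S5]{SS}:
\begin{equation}\label{eq:dr}
0\to W\otimes H^0_{\dR}(X)\to\CO(X)\xrightarrow{\partial^{k+1}}\omega\xrightarrow{\cl}W\otimes H^1_{\dR}(X)\to0.
\end{equation}
Its terms are Fr\'echet spaces, so it stays exact after applying $\mathrm{B}^+_{\dR}\wo_{\Qp}(-)$.

\subsection{Period sheaves}
Put $B=\mathrm{B}^+_{\dR}\otimes_{\Qp}L$ and $\CO_B(Y)=B\wo\CO(Y)$. We use the pro-\'etale sheaves of \cite[\S6]{Sch}, formed on $X$ and restricted to $X_C$:
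\[
\BB=\BB^+_{\dR}\otimes_{\Qp}L,\qquad\OB=\OB^+_{\dR}\otimes_{\Qp}L,\qquad\CA=(\Fil^0\OB_{\dR})^\wedge\otimes_{\Qp}L,
\]
where the completion is $t$-adic. Wherever $z^\flat=(z^{1/p^j})_j$ is defined, put $u=z-[z^\flat]$. By \cite[Prop.~6.10]{Sch},
\[
\OB=\BB[[u]],\qquad\Fil^r:=\Fil^r\OB=(t,u)^r,\qquad\CA=\BB[u/t]^\wedge,\qquad\partial=d/du.
\]
By \cite[Prop.~6.16]{Sch} and Kiehl's vanishing theorem, $\CA/t$ has sections $C\wo_{\Qp}\CO(Y)$ and no $H^1$ on $Y_C$. Successive approximation then gives
\begin{equation}\label{eq:acyclic}
H^0(Y_C,\CA)=\CO_B(Y),\qquad H^1(Y_C,\CA)=0,\qquad H^0(Y_C,\Fil^r)=t^r\CO_B(Y).
\end{equation}

For $m\in\Z$, let $\BU_m\subset\BB$ be the eigenspace $\varphi=\varpi^m$ in the relative Fargues--Fontaine ring, tensored with $L$. Its value on $C$ is $U_m=(\mathrm{B}^+_{\cris}\otimes L)^{\varphi=\varpi^m}$. We have $\BU_m\BU_{m'}\subset\BU_{m+m'}$, $\BU_0=L$, and $\BU_m=0$ for $m<0$.

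The Lubin--Tate periods attached to the two embeddings of $\Qp(\varpi)$ in $C$ give elements $s,s'\in U_1$ with $ss'=t$ and $sB+s'B=B$. Let $r$ be a product of $j$ factors, each equal to $s$ or $s'$. The fundamental exact sequence for $\Qp(\varpi)$ (\cite[Ch.~6]{FF}, \cite[\S II.2]{FS}) says that
\begin{equation}\label{eq:U}
\BU_{m+j}\cap r\BB=r\BU_m\quad(m\in\Z),\qquad\BU_{m+j}+r\BB=\BB\quad(m\geq0).
\end{equation}
The same holds for $U_m\subset B$. In particular,
\begin{equation}\label{eq:shift}
s^k\colon\BB/\BU_2\xrightarrow{\ \sim\ }\BB/\BU_{k+2},\qquad\text{and}\qquad U_{m+1}=sU_m+s'U_m\quad(m\geq1).
\end{equation}

For an invertible function $f$, put $\Log f=\log(f/[f^\flat])$. This is well defined modulo $\Z_pt$, and we regard it as a section of $\OB/\BU_2$. The map $\Log$ is an equivariant homomorphism, and $d\Log f=df/f$. If $|f-1|<1$, then $\log[f^\flat]$ is a section of $\BU_2$, so $\Log f=\log f$. We fix $p^\flat$ and put $\Lambda=\log(p/[p^\flat])\in B$.

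\subsection{The local system}
Let $\mathbf H$ be the reduction of the Lubin--Tate group of $(\Qp(\varpi),\varpi)$. It has height $2$, and its rational endomorphism algebra is $D$. Drinfeld's framing group is isogenous to $\mathbf H^2$, and $G$ is the commutant of $D$. The universal cover of $\mathbf H$, tensored with $L$, is $L^2\otimes\BU_1$, with $D$ acting on $L^2$.

The rational Tate module of a deformation is the kernel of the logarithm on the universal cover \cite[Prop.~3.4.2]{SW}. By Drinfeld's theorem, the Hodge filtration is the tautological one on $\BH$. This gives the usual description of $\BV$:
\begin{equation}\label{eq:model}
\BV=\BL\otimes\check W,\qquad\check W=L^2\otimes|\nrd|^{1/2},\qquad\BL=(W_1\otimes\BU_1)\cap\Fil^1.
\end{equation}
Here and below, $W\otimes\BB$ is embedded in $\OB$ by $x\mapsto z$, and $G$ acts on $\OB$ in weight $-k$.

Thus $\BL$ is a local system of rank $2$ on $\BH$. The integral Tate module provides it with an invariant lattice. If $v_1,v_2$ is a local basis, then $\det(v_1,v_2)$ lies in $\BU_2\cap t\BB=Lt$. It is nonzero by the crystalline comparison theorem for $p$-divisible groups. Hence $\bigwedge^2\BL=L(1)\otimes(\varepsilon\circ\det)^{-1}$. Put
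\[
\BL_k=(\Sym^k\BL)(1)=t\Sym^k\BL\subset W\otimes\BU_{k+2}.
\]

\begin{lemm}\label{lem:sheaf}
We have $(W\otimes\BU_{k+2})\cap\Fil^{k+1}=\BL_k$ and $(W\otimes\BU_{k+2})+\Fil^{k+1}=\OB$. If $k\geq1$, then $H^0(Y_C,\BL_k)=0$.
\end{lemm}

\begin{proof}
The module $(W_1\otimes\BB)\cap\Fil^1$ has basis $t,u$. Comparing determinants shows that $v_1,v_2$ is also a basis. Put $w_i=v_1^iv_2^{k-i}$ for $0\leq i\leq k$. The module $(W\otimes\BB)\cap\Fil^{k+1}$ has basis $(t^{k+1-i}u^i)_{i\leq k}$, hence also $(tw_i)_i$. By Cramer's rule, $t^kW\subset\bigoplus_i\BU_kw_i$.

A section of $W\otimes\BU_{k+2}$ is therefore $t^{-k}\sum c_iw_i$ with $c_i\in\BU_{2k+2}$. It lies in $\Fil^{k+1}$ if and only if every $c_i$ lies in $\BU_{2k+2}\cap t^{k+1}\BB=Lt^{k+1}$. This proves the first equality.

Modulo $\Fil^{k+1}$, a section of $\OB$ is a polynomial $P=t^{-k}\sum c_iw_i\in W\otimes\BB$ with $c_i\in\BB$. We may change the $c_i$ modulo $t^{k+1}$, so by \eqref{eq:U} we may locally take them in $\BU_{2k+2}$. The coefficients of $t^kP$ then lie in $\BU_{3k+2}\cap t^k\BB=t^k\BU_{k+2}$. This proves the second equality.

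By \eqref{eq:acyclic}, a section of $\BL_k$ over $Y_C$ is divisible by $t^{k+1}$ in $\OB$. Its coefficients thus lie in $\BU_{k+2}\cap t^{k+1}\BB=t^{k+1}\BU_{-k}$, which is zero for $k\geq1$.
\end{proof}

\section{Pro-\'etale cohomology}\label{sec:proet}

\subsection{Eichler integrals and their periods}
By Lemma \ref{lem:sheaf}, we may define the space of \emph{Eichler integrals} by either of the formulas
\[
\Eich(Y)=H^0\bigl(Y_C,\OB/(W\otimes\BU_{k+2})\bigr)=H^0(Y_C,\Fil^{k+1}/\BL_k).
\]
The first gives maps $\CO_B(Y)\to\Eich(Y)$ and $\partial^{k+1}\colon\Eich(Y)\to\CO_B(Y)$. The second gives a connecting map $\per\colon\Eich(Y)\to H^1_{\pet}(Y_C,\BL_k)$.

\begin{prop}\label{prop:eich}
The map $\per$ is surjective, and its kernel is the image of $t^{k+1}\CO_B(Y)$.
\end{prop}

\begin{proof}
The kernel is given by \eqref{eq:acyclic}. Since $H^1(Y_C,t^{k+1}\CA)=0$, every class comes from a section $F$ of $t^{k+1}\CA/\BL_k$. Locally, $F=\sum a_iu^i$ with $a_i\in t^{k+1-i}\BB$. Now $\partial^{k+1}F$ is a global section of $\CA$, so it lies in $\CO_B(Y)$ and hence in $\OB$. Therefore $a_i\in\BB$ for $i>k$, and $F$ is a section of $\Fil^{k+1}/\BL_k$.
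\end{proof}

Put $\Bb=B/t^{k+1}$. We obtain an equivariant map
\[
\delta\colon H^1_{\pet}(X_C,\BL_k)\to\Bb\wo\omega,\qquad\per(F)\mapsto\partial^{k+1}F\bmod t^{k+1}.
\]

For $Y$ affinoid, $H^1_{\pet}(Y_C,\BL_k)$ is a Banach space whose unit ball is the image of the cohomology of a lattice. The group $H^1_{\pet}(X_C,\BL_k)$ is the inverse limit of these, because the groups $H^0$ are finite-dimensional. It is thus a Fr\'echet space.

\begin{lemm}\label{lem:cont}
Let $Y$ be affinoid.
\begin{enumerate}
\item Every null sequence in $H^1_{\pet}(Y_C,\BL_k)$ has the form $\per(F_j)$ with $\partial^{k+1}F_j\to0$ in $\CO_B(Y)$. In particular, $\delta$ is continuous.
\item The map $\per\colon\CO_B(Y)\to H^1_{\pet}(Y_C,\BL_k)$ is continuous.
\end{enumerate}
\end{lemm}

\begin{proof}
Work on one connected component of $Y_C$. Let $\widetilde Y$ be its universal pro-finite-\'etale cover, with group $\Delta$. It is affinoid perfectoid, and $H^1(\widetilde Y,\BL_k)=0$. So the cohomology group is the quotient of the Banach space $Z^1$ of continuous cocycles $\Delta\to\BL_k(\widetilde Y)$ by the coboundaries. Moreover $\OB(\widetilde Y)$ is a Fr\'echet space, with $\CO_B(Y)$ as its closed subspace of invariants.

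The pairs $(c,F)\in Z^1\times\Fil^{k+1}(\widetilde Y)$ with $(\sigma-1)F=c_\sigma$ for all $\sigma\in\Delta$ form a closed subspace. It surjects onto $Z^1$ by Proposition \ref{prop:eich}. The open mapping theorem gives (1).

By Lemma \ref{lem:sheaf}, the Banach space $W\otimes\BU_{k+2}(\widetilde Y)$ surjects onto $(\OB/\Fil^{k+1})(\widetilde Y)$. So a null sequence in $\CO_B(Y)$ is congruent modulo $\Fil^{k+1}$ to a null sequence $P_j$ in this Banach space. Its periods are the cocycles $\sigma\mapsto(1-\sigma)P_j$, which tend to $0$ since $\Delta$ acts isometrically.
\end{proof}

\subsection{Constant coefficients}\label{ssec:const}
Until \S\ref{ssec:tower} we work in one of two cases. In each we define a representation $\tau$ of $\cG$, a smooth representation $\pi$ of $G$, an $L$-vector space $S$, and subspaces $\Theta_m\subset B\otimes S$.
\begin{itemize}
\item \emph{Special case.} Take $X=\BH$, $\tau$ trivial, $\pi=\St$ the smooth Steinberg representation, $S=L$ and $\Theta_m=U_{m-2}$.
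\item \emph{Cuspidal case.} Take $X=X_n$, and let $\tau$ be an absolutely irreducible representation of $\mathrm{Gal}(X_n/\BH)$ of dimension $>1$. In the notation of \cite{CDN}, $\tau=\JL(M)$ for an absolutely irreducible $(\varphi,\sG)$-module $M$ of rank $2$ and slope $1/2$. Take $\pi=\LL(M)$, $S=M_{\dR}$ and
\[
\Theta_m=(\mathrm{B}^+_{\cris}\otimes M)^{\varphi=\varpi^m}=U_{m-1}\otimes R,\qquad R=(\breve{\mathbb{Q}}_p\otimes M)^{\varphi=\varpi}.
\]
By Dieudonn\'e--Manin, $R$ is a two-dimensional absolutely irreducible representation of $\sG$ on which $I$ has finite image, and $B\otimes R=B\otimes S$.
\end{itemize}
In the cuspidal case we apply the exact functor $\Hom_{\cG}(\tau,-)$ to all spaces attached to $X$, \emph{without changing the notation}. This kills the locally constant functions, on which $\cG$ acts through $\nrd$. In both cases $\pi'$ is a countable product of copies of $L$, so $(-)\wo\pi'$ is simply a countable product.

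Let $\dlog\colon H^1_{\pet}(X_C,L(1))\to C\wo_{\Qp}\Omega^1(X)$ be induced by $\Qp(1)\to\widehat\CO(1)$ and the identification of $H^1(X_C,\widehat\CO(1))$ with differential forms. That identification is the connecting map of the Faltings extension $\Fil^1/\Fil^2$ \cite[\S6]{Sch}. So, up to sign, $\dlog$ is our map $\delta$ for $k=0$.

\begin{theo}[{\cite[\S1 and Th.~0.4, 0.8]{CDN}}]\label{thm:cdn}
We have $H^1_{\dR}(X)=S\otimes\pi'$. The map $\dlog$ is injective. Its image consists of the forms whose class lies in $\theta(\Theta_2)\wo\pi'$, where $\theta$ is reduction modulo $t$.
\end{theo}

\subsection{Change of weight}

\begin{lemm}\label{lem:const}
The space $H^0(X_C,\BB/\BU_{k+2})$ is $B/U_{k+2}$ in the special case, and $0$ in the cuspidal case.
\end{lemm}

\begin{proof}
By \eqref{eq:shift} we may assume $k=0$. A section is then an Eichler integral $F$ with $\partial F=0$. Since $\dlog$ is injective, $\per(F)=0$. So $F$ comes from an element of $t\CO_B(X)$ with zero derivative, that is, from a locally constant function.
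\end{proof}

Let $K_m\subset B\wo H^1_{\dR}(X)$ be the space of classes of those forms $\eta\in\CO_B(X)dz$ that have a primitive in $H^0(X_C,\OB/\BU_m)$. Clearly $U_jK_m\subset K_{m+j}$. The local primitives of $\eta$ form a $\BB$-torsor which depends $B$-linearly on $\eta$. The class of $\eta$ is in $K_m$ exactly when this torsor becomes trivial over $\BB/\BU_m$. So \eqref{eq:shift} gives
\begin{equation}\label{eq:K}
K_{k+2}\cap s^k\bigl(B\wo H^1_{\dR}(X)\bigr)=s^kK_2.
\end{equation}

\begin{prop}\label{prop:K}
For all $k\geq0$, we have $K_{k+2}=\Theta_{k+2}\wo\pi'$.
\end{prop}

\begin{proof}
\emph{The case $k=0$.} The space $K_2$ is the image of
\[
\gamma\colon H^1_{\pet}(X_C,L(1))\to B\wo H^1_{\dR}(X),\qquad\per(F)\mapsto[dF].
\]
A continuous linear form on $H^1_{\dR}(X)$ extends to $\Omega^1(Y)$ for some $Y$ in a Stein exhaustion, and kills $d\CO(Y)$ by density. Hence $\gamma$ is continuous, by Lemma \ref{lem:cont}(1).

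Suppose that $\theta\gamma(c)=0$. Then $\delta(c)=\delta(\per h)$ for some $h\in\CO_B(X)$, so $c=\per h$ and $\gamma(c)=0$. Note also that $\theta$ is injective on $\Theta_2$, by \eqref{eq:U}. By Theorem \ref{thm:cdn} and the open mapping theorem, $\gamma$ therefore factors through a continuous $\sG$-equivariant map
\[
\Theta_2\wo\pi'\to(B\otimes S)\wo\pi'
\]
which is congruent to the inclusion modulo $t$. To see that it equals the inclusion, it suffices to show that every continuous equivariant $L$-linear map $\psi\colon\Theta_2\to tB$ vanishes.

In the special case this holds because $(tB)^{\sG}=0$. In the cuspidal case, choose a line $\ell\subset S$. By \cite{CF} there is an exact sequence $0\to V^0\to\Theta_2\to C\otimes_{\Qp}(S/\ell)\to0$ in which $V^0$ is de Rham with $\mathbf D_{\dR}(V^0)=S$. Thus $\psi$ agrees on $V^0$ with $1\otimes\xi$ for some linear form $\xi$ on $S$. The difference $\psi-1\otimes\xi$ factors through $C\otimes_{\Qp}(S/\ell)$.

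By \cite[Th.~A$'$]{Fo}, a continuous equivariant $\Qp$-linear map between $\mathrm{B}^+_{\dR}$-representations of finite length is $\mathrm{B}^+_{\dR}$-linear. Applying this modulo each power of $t$, we see that $t$ kills $\psi-1\otimes\xi$. So $\psi=1\otimes\xi$. Finally, $\theta\psi=0$ and $\theta(\Theta_2)$ spans $C\otimes_{\Qp}S$, so $\xi=0$.

\emph{The inclusion $\supset$.} In the cuspidal case, \eqref{eq:shift} gives $\Theta_{k+2}=\sum_is^i(s')^{k-i}\Theta_2$, and the inclusion follows from the case $k=0$.

In the special case, let $\eta$ be a form whose residues all lie in $U_k$. Exhaust $\BH$ by the standard affinoids $\BH_j$. Each is the complement in $\mathbb P^1$ of finitely many disjoint open discs, with centres $\infty$ and $a_1,\dots,a_r\in\Qp$. On $\BH_j$, partial fractions give $\eta=dh+\sum b_i\,dz/(z-a_i)$ with $h\in\CO_B(\BH_j)$ and $b_i\in U_k$. Then $h+\sum b_i\Log(z-a_i)$ is a primitive modulo $\BU_{k+2}$. Since $\Log=\log$ on principal units, the primitives obtained for $j+1$ and for $j$ differ on $\BH_j$ by an element of $\CO_B(\BH_j)$. This element has zero derivative, so it is constant. After adjusting constants, the primitives glue.

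\emph{The inclusion $\subset$.} By \eqref{eq:U}, $\Theta_{k+2}$ surjects onto $(B/s^k)\otimes S$. So, modulo $\Theta_{k+2}\wo\pi'$, every element of $K_{k+2}$ is divisible by $s^k$. By \eqref{eq:K} it then lies in $s^kK_2\subset\Theta_{k+2}\wo\pi'$.
\end{proof}

\subsection{The fundamental exact sequence}
From now on $k\geq1$. Put $H_{\pet}=H^1_{\pet}(X_C,\BL_k)$ and $\Theta=\Theta_{k+2}$. By \eqref{eq:U}, $\Theta$ injects into $\Bb\otimes S$. Put $Q=B/(U_{k+2}+t^{k+1}B)$ in the special case, and $Q=0$ in the cuspidal case.

\begin{theo}\label{thm:fund}
There is a $\sG\times G$-equivariant exact sequence
\[
0\to Q\otimes W\xrightarrow{\per}H_{\pet}\xrightarrow{\ \delta\ }\bigl\{f\in\Bb\wo\omega\ :\ \cl(f)\in W\otimes\Theta\wo\pi'\bigr\}\to0.
\]
\end{theo}

\begin{proof}
By \eqref{eq:taylor} and the remarks following it, $f\in\CO_B(X)$ lies in $\partial^{k+1}\Eich(X)$ if and only if $\cl(f)\in W\otimes K_{k+2}$. Together with Proposition \ref{prop:K} and the surjectivity of $\cl$, this determines the image of $\delta$.

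Suppose that $\partial^{k+1}F=t^{k+1}f$. Since $\Theta$ injects into $\Bb\otimes S$, we get $\cl(f)=0$. So $f=\partial^{k+1}h$ with $h\in\CO_B(X)$, by \eqref{eq:dr}. Then $F-t^{k+1}h$ has the same period as $F$ and is a section of $W\otimes(\BB/\BU_{k+2})$. By Lemma \ref{lem:const}, it is zero in the cuspidal case and comes from $W\otimes B$ in the special case.

By Proposition \ref{prop:eich}, a polynomial in $W\otimes B$ has period zero exactly when it lies in $t^{k+1}\CO_B(\BH)+W\otimes U_{k+2}$. This means that its coefficients vanish in $Q$.
\end{proof}

\section{\'Etale cohomology and bounded vectors}\label{sec:bounded}

A vector in a Fr\'echet representation $Z$ of $G$ is \emph{$G$-bounded} if its orbit is bounded. We write $Z^{\bd}$ for the space of such vectors. Since $k\geq1$, we have $W^{\bd}=0$: indeed $W$ is irreducible, and $\mathrm{diag}(p,1)$ has the eigenvalue $\varpi^k$ on it. Put $H_{\et}=H^1_{\et}(X_C,\BL_k)$.

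\begin{prop}\label{prop:bounded}
The natural map identifies $H_{\et}$ with $H_{\pet}^{\bd}$, and $\delta$ is injective on $H_{\et}$.
\end{prop}

\begin{proof}
We may prove the first assertion before applying $\Hom_{\cG}(\tau,-)$. Let $\BL_k^+$ be an invariant lattice, and put $\mathbb T=\BL_k/\BL_k^+$. The groups $H^0(X_C,\BL_k^+/p^m)$ are finite, so $H_{\et}=H^1_{\pet}(X_C,\BL_k^+)[1/p]$. We use the exact sequence
\[
H^0(X_C,\mathbb T)\to H^1_{\pet}(X_C,\BL_k^+)\to H_{\pet}\to H^1(X_C,\mathbb T).
\]
The image of the second term is $G$-stable and bounded.

Let $Y\subset X$ be the preimage of a ball of radius $1$ in the Bruhat--Tits tree. Its translates cover $X$, and their nonempty pairwise intersections $Y'$ fall into finitely many $G$-orbits. Each group $H^0(Y'_C,\mathbb T)$ is finite, because $H^0(Y'_C,\BL_k)=0$. So a single power $p^e$ kills all these groups, and also $H^0(X_C,\mathbb T)$. In particular, $H_{\et}$ injects into $H_{\pet}$.

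Let $c\in H_{\pet}^{\bd}$. After scaling, its restriction to every $gY_C$ comes from $\BL_k^+$. Its image in $H^1(X_C,\mathbb T)$ is then represented by a \v Cech cocycle for our covering, so it is killed by $p^e$. Hence $c\in H_{\et}$.

Finally, $\Ker\delta=Q\otimes W$ has no nonzero $G$-bounded vector.
\end{proof}

\part{Galois multiplicities}

\section{Two families indexed by a projective line}\label{sec:families}

The next proposition collects what we need in the two cases of \S\ref{ssec:const}. In it, $\Pi(V)'$ carries its weak topology.

\begin{prop}\label{prop:key}
There are a two-dimensional $L$-vector space $A$ and a subspace $\Gamma\subset\Bb\otimes A$, compatible with extension of $L$, with the following properties. For a line $\ell\subset A$, put $V_\ell=\{b\in\Bb:b\otimes\ell\subset\Gamma\}$.
\begin{enumerate}
\item[(a)] The $V_\ell$ are pairwise non-isomorphic absolutely irreducible representations of $\sG$. They are exactly the cuspidal, special or exceptional $V$ with weights $(0,k+1)$ and $\JL^\infty(V)=\tau\otimes|\nrd|^{k/2}$. The group $\sG/I$ acts semisimply on $\Hom_I(V_\ell,\Theta)$.
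\item[(b)] There is a continuous equivariant injection $\Pi(V_\ell)'\to\omega$, whose image we denote by $\Pi'_\ell$. The resulting map $V_\ell\otimes\Pi(V_\ell)'\to\Bb\wo\omega$ lifts through $\delta$ to a continuous equivariant map into $H_{\pet}$.
\item[(c)] The map $\cl$ is injective on $\omega^{\bd}$.
\item[(d)] Let $c\in H_{\et}$ satisfy $\delta(c)\in E\otimes\omega$, with $E\subset\Bb$ finite-dimensional. Let $\xi$ be a linear form on $E$ such that $\xi\otimes1$ maps $\Gamma\cap(E\otimes A)$ into $\ell$. Then $(\xi\otimes1)\delta(c)\in\Pi'_\ell$.
\end{enumerate}
\end{prop}

We first record two consequences, which are also used in proving the later parts of the proposition.

\begin{lemm}\label{lem:indep}
If {\rm(a)} and {\rm(b)} hold, the sum of the $\Pi'_\ell$ in $\omega$ is direct.
\end{lemm}

\begin{proof}
The $\Pi(V_\ell)$ are pairwise non-isomorphic simple objects of the abelian category of admissible Banach representations \cite{ST}. So a closed $G$-stable subspace of a finite sum $\bigoplus\Pi(V_\ell)'$ is a partial sum. Apply this to the kernel of the map to $\omega$.
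\end{proof}

\begin{lemm}\label{lem:support}
Assume {\rm(c)}. Let $c\in H_{\et}$, and let $E\subset\Bb$ be finite-dimensional. If $\cl\delta(c)\in W\otimes E\otimes S\otimes\pi'$, then $\delta(c)\in E\otimes\omega$.
\end{lemm}

\begin{proof}
Let $\xi$ be a continuous linear form on $\Bb/E$. Then $(\xi\otimes1)\delta(c)$ lies in $\omega^{\bd}$ and has class zero, so it vanishes. Conclude by Hahn--Banach.
\end{proof}

\section{The cuspidal case}\label{sec:cusp}

\subsection{Representations of $\sG$}
Take $A=S=M_{\dR}$ and $\Gamma=\Theta$. Then $V_\ell\otimes\ell=\Theta\cap(\Bb\otimes\ell)$ is the representation attached by \cite{CF} to the module $(M,\varpi^{-k-2}\varphi)$, with weights $(0,k+1)$ and Hodge line $\ell$. Since $M$ is absolutely irreducible, this gives the first two assertions of (a).

For the third, we have $V_\ell\otimes\mathrm{B}_{\cris}=R\otimes\mathrm{B}_{\cris}$, with $\varphi$ acting on $R$ by $\varpi^{-k-1}$. Hence
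\[
\Hom_I(V_\ell,\Theta)\subset(\End(R)\otimes\mathrm{B}_{\cris}^{\varphi=1})^I=\End_I(R).
\]
A power of Frobenius is central in the image of $\sG$ in $\GL(R)$, hence scalar. So $\sG/I$ acts on $\End_I(R)$ through a finite group.

\subsection{Representations of $G$}
Put $\omega_\ell=\cl^{-1}(W\otimes\ell\otimes\pi')\subset\omega$. We use the Breuil--Strauch conjecture, in the following known form.

\begin{theo}[Dospinescu--Le Bras, Colmez]\label{thm:bs}
The Fr\'echet representations $\omega_\ell$ and $(\Pi(V_\ell)^{\lan})'$ are isomorphic.
\end{theo}

For $k=0$ this is \cite[Th.~1.4]{DL}; it is stated with the identification of Theorem \ref{thm:cdn} in \cite[Prop.~0.9]{CDN}. The extension to all $k$ is Colmez's change of weight \cite[Th.~0.6, Rem.~0.11]{C3}.

Here is a deduction from the case $k=0$ which shows that the labelling by $\ell$ does not depend on $k$. Write $V^0_\ell$ and $\Omega_\ell$ for the objects with $k=0$. By \cite[Th.~1.1(1)]{Di}, with the twists by $\det$ made explicit, $(\Pi(V_\ell)^{\lan})'$ is the subspace of $W\otimes(\Pi(V^0_\ell)^{\lan})'=W\otimes\Omega_\ell$ on which the Casimir operator equals $(k+1)^2-1$. Filter $W\otimes\Omega^1(X)$ by the powers $(x-z)^i$, $0\leq i\leq k$. The $i$-th graded piece has weight $2i-k+2$, so the Casimir operator acts on it by $(2i-k+1)^2-1$. Only $i=k$ gives the required value. The eigenspace is therefore $(x-z)^k\omega\,dz\cap(W\otimes\Omega_\ell)$, which is $\omega_\ell$.

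By \cite{CD}, $\Pi(V_\ell)$ is the universal unitary completion of $\Pi(V_\ell)^{\lan}$. Dually, $\Pi(V_\ell)'$ injects continuously into $\omega_\ell$, with image $\Pi'_\ell=\omega_\ell^{\bd}$.

\subsection{Proof of {\rm(b)}, {\rm(c)} and {\rm(d)}}
By Theorem \ref{thm:fund}, $\delta$ is injective and its image contains $V_\ell\otimes\omega_\ell$. Its inverse on this subspace is continuous by the closed graph theorem. This proves (b).

A $G$-bounded form of class zero lies in every $\Pi'_\ell$, so it vanishes by Lemma \ref{lem:indep}. This proves (c).

In (d), the class of $\delta(c)$ lies in $W\otimes(\Gamma\cap(E\otimes A))\otimes\pi'$. So $(\xi\otimes1)\delta(c)$ belongs to $\omega_\ell$, and it is $G$-bounded. \qed

\section{The special case}\label{sec:special}

\subsection{Representations of $\sG$}
Here $\Theta=U_k\subset\Bb$. Take $A=L\oplus L\Lambda\subset B$, and let $\Gamma$ be the kernel of the multiplication map
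\[
\mu\colon U_k\otimes A\to Q.
\]
For $\ell=L(\alpha\Lambda+\beta)$, this means that
\[
V_\ell=\{b\in U_k\ :\ b(\alpha\Lambda+\beta)\in U_{k+2}+t^{k+1}B\}.
\]
Define a filtered $(\varphi,N)$-module $D_\ell=Le_0\oplus Le_1$, with filtration jumps at $-k-1$ and $0$, by
\[
\varphi e_0=\varpi^{-k-2}e_0,\quad\varphi e_1=\varpi^{-k}e_1,\quad Ne_0=0,\quad Ne_1=-\alpha e_0,\quad\Fil^0=L(e_1-\beta e_0).
\]
We have $t_N(D_\ell)=t_H(D_\ell)=-k-1$. The stable lines are $Le_0$ and, if $\alpha=0$, also $Le_1$. On each of them $t_H=-k-1<t_N$. So by \cite{CF}, $D_\ell$ defines an absolutely irreducible representation $\mathbf V_{\mathrm{st}}(D_\ell)$ with weights $(0,k+1)$.

Write $\mathrm{B}_{\mathrm{st}}=\mathrm{B}_{\cris}[\Lambda]$, with $\varphi\Lambda=p\Lambda$ and $N\Lambda=1$. Then $\mathbf V_{\mathrm{st}}(D_\ell)$ consists of the elements $be_1+(b'+\alpha b\Lambda)e_0$ with
\[
b\in U_k,\qquad b'\in U_{k+2},\qquad b'+b(\alpha\Lambda+\beta)\in t^{k+1}B.
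\]
Since $U_{k+2}\cap t^{k+1}B=0$, the coordinate $b$ identifies $\mathbf V_{\mathrm{st}}(D_\ell)$ with $V_\ell$.

An isomorphism $D_\ell\cong D_{\ell'}$ is diagonal, so it can only rescale $(\alpha,\beta)$; hence $\ell=\ell'$. Conversely, take any admissible module with these weights and Frobenius eigenvalues. Its Hodge line is not stable, so it is some $D_\ell$. The representation $V_\ell$ is special if $\alpha\neq0$, and exceptional if $\alpha=0$. Finally, $\Hom_I(V_\ell,U_k)$ embeds in $(\breve{\mathbb{Q}}_p\otimes D_\ell^*)^{\varphi=\varpi^k}$, which is a line. This proves (a).

For $\ell=L(\Lambda-\CL)$, the Hodge line becomes the eigenline $Le_1$ when $\mathrm{B}_{\mathrm{st}}$ is embedded using the branch of the logarithm with $\log p=\CL$. This is the branch $\log_{\CL}$ that the $p$-adic Langlands correspondence attaches to $V_\ell$.

\subsection{Representations of $G$}
Treat $\Lambda$ for the moment as a symbol, and put $\log_\Lambda=\log_0+\Lambda v_p$, where $\log_0p=0$. Let $\BH_j$ and $a_1,\dots,a_r$ be as in the proof of Proposition \ref{prop:K}. Let $\sF$ be the space of functions on $\BH(C)$ whose restriction to each $\BH_j$ has the form
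\begin{equation}\label{eq:normal}
F=h+\Lambda P_0(z)+\sum_{i=1}^rP_i(z)\log_\Lambda(z-a_i),\qquad h\in\CO(\BH_j),\quad P_i\in W.
\end{equation}
This expression is unique, since $P_1,\dots,P_r$ are the residues of $dT(F)$. So $\sF$ is a Fr\'echet space, and $G$ acts on it in weight $-k$.

By partial fractions and \eqref{eq:taylor}, every $f\in\omega$ has on $\BH_j$ a $(k+1)$-fold primitive of the form \eqref{eq:normal}. It is unique up to $A\otimes W$. These primitives can therefore be glued, and we get an exact sequence
\[
0\to A\otimes W\to\sF\xrightarrow{\partial^{k+1}}\omega\to0.
\]
Put $\sF_\ell=\sF/(\ell\otimes W)$. For $\ell=L(\Lambda-\CL)$, this is Breuil's space of $\log_{\CL}$-rigid functions of weight $-k$.

Let $\mathrm{Har}$ be the space of $W$-valued functions $\phi$ on the vertices of the tree such that $\sum_{v'\sim v}\phi(v')=(p+1)\phi(v)$. Taking differences along edges makes it an extension of $W\otimes\St'$ by $W$. It is dual to the tensor product of $W^*$ with the unramified principal series that has $\St$ as a subrepresentation.

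\begin{theo}\label{thm:breuil}
The following hold, the maps from $\Pi(V_\ell)'$ being continuous.
\begin{enumerate}
\item {\rm(Amice--V\'elu, Vishik, Teitelbaum; \cite{Te}, \cite[\S4]{Br}.)} The map $\cl\colon\omega^{\bd}\to(W\otimes\St')^{\bd}$ is bijective. Its inverse is continuous on $G$-stable bounded sets.
\item {\rm(Breuil \cite[Th.~3.2.3 and \S4]{Br}, Colmez \cite{C1,C2}.)} If $\ell=L(\Lambda-\CL)$, then $\Pi(V_\ell)'\xrightarrow{\sim}\sF_\ell^{\bd}$.
\item {\rm(Berger--Breuil \cite[\S\S4--5]{BB}, Colmez \cite{C2}.)} If $\ell=L\cdot1$, then $\Pi(V_\ell)'\xrightarrow{\sim}\mathrm{Har}^{\bd}$.
\end{enumerate}
\end{theo}

Parts (2) and (3) are the duals of the descriptions of $\Pi(V_\ell)$ as a universal unitary completion.

The conclusion of (2) also holds for $\ell=L\cdot1$. Indeed, above each vertex $v$, the coefficient of $\Lambda$ in $F\in\sF$ is a polynomial $\phi_F(v)\in W$. The slope of $v_p(z-a)$ along an edge is the residue of $dz/(z-a)$. So $\phi_F\in\mathrm{Har}$, and its differences give $\cl(\partial^{k+1}F)$. Thus $\sF_\ell$ is the fibre product of $\omega$ and $\mathrm{Har}$ over $W\otimes\St'$, and (1) gives $\sF_\ell^{\bd}=\mathrm{Har}^{\bd}$.

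For every $\ell$, the kernel of $\sF_\ell\to\omega$ is isomorphic to $W$, and $W^{\bd}=0$. So $\Pi(V_\ell)'=\sF_\ell^{\bd}$ injects into $\omega$. This defines $\Pi'_\ell$. Property (c) is part of (1).

\subsection{Proof of {\rm(b)} and {\rm(d)}}
For $b\in U_k$ and $F$ as in \eqref{eq:normal}, put
\[
b\star F=b\Bigl(h+\Lambda P_0(z)+\sum_iP_i(z)\Log(z-a_i)\Bigr)\in\Eich(\BH_j),
\]
where $\Lambda$ is again the element of $B$. This makes sense because $b\,\BU_2\subset\BU_{k+2}$.

To bring $F$ back to the form \eqref{eq:normal} after restriction or translation by $G$, one uses only three facts: $\log_\Lambda$ is a homomorphism, it equals $\log$ on principal units, and it sends $p$ to $\Lambda$. The map $\Log$ has the same three properties. So the local sections $b\star F$ glue, and we get a $G$-equivariant map
\[
\Phi\colon U_k\otimes\sF\to H_{\pet},\qquad b\otimes F\mapsto\per(b\star F).
\]
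It is $\sG$-equivariant for the trivial action on $\sF$, since $p$ and the $z-a_i$ are defined over $\Qp$. It is continuous in $F$ by Lemma \ref{lem:cont}(2). By construction,
\[
\delta\Phi(b\otimes F)=b\otimes\partial^{k+1}F,\qquad\Phi|_{U_k\otimes A\otimes W}=\mu\otimes1.
\]
Hence $\Phi$ induces a map $V_\ell\otimes\sF_\ell\to H_{\pet}$. This proves (b).

Let $c$, $E$ and $\xi$ be as in (d). By Theorem \ref{thm:fund}, the class of $\delta(c)$ has coefficients in $E\cap U_k$. By Lemma \ref{lem:support} we may therefore assume that $E\subset U_k$.

Choose a complement $Q'$ of $\mu(E\otimes A)$ in $Q$. Lift $\delta(c)$ to $y\in E\otimes\sF$. By Theorem \ref{thm:fund}, $c=\Phi(y)+q$ with $q\in Q\otimes W$. After changing $y$ by an element of $E\otimes A\otimes W$, we may assume that $q\in Q'\otimes W$.

The surjection $\sF\to\omega$ has finite-dimensional kernel, so it has a continuous linear section. Since $\delta(c)$ is $G$-bounded, we can write $gy=y_g+e_g$ for $g\in G$, where the family $(y_g)$ is bounded and $e_g\in E\otimes A\otimes W$. Then the family
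\[
(\mu\otimes1)(e_g)+gq=gc-\Phi(y_g)
\]
is bounded, and it stays in a finite-dimensional subspace of $Q\otimes W$. Projecting along $Q'\otimes W$, we find that $(\mu\otimes1)(e_g)$ is bounded.

The hypothesis on $\xi$ says exactly that $\xi\otimes1\colon E\otimes A\to A/\ell$ factors through $\mu$. So the images of the $(\xi\otimes1)e_g$ in $\sF_\ell$ are bounded. It follows that the image of $(\xi\otimes1)y$ lies in $\sF_\ell^{\bd}$. Applying $\partial^{k+1}$ gives $(\xi\otimes1)\delta(c)\in\Pi'_\ell$. \qed

\section{End of the proof}\label{sec:end}

\subsection{Multiplicities in $H_{\et}$}
We now treat the two cases together.

\begin{prop}\label{prop:mult}
Let $V$ be an absolutely irreducible representation of $\sG$. After enlarging $L$, the following hold.
\begin{enumerate}
\item If $V\cong V_\ell$, then $\Hom_{\sG}(V,H_{\et})$ is topologically isomorphic to $\Pi(V)'$.
\item If $V$ is not isomorphic to any $V_\ell$, then $\Hom_{\sG}(V,H_{\et})=0$.
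\item We have $\Hom_I(V,H_{\et})=\bigoplus_\eta\Hom_{\sG}(V\otimes\eta,H_{\et})$, where $\eta$ runs over the unramified characters of $\sG$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:bounded} and (c), the map $\cl\circ\,\delta$ is injective on $H_{\et}$. The space $\Hom_I(V,\Theta)$ is finite-dimensional, since it lies in a Frobenius eigenspace of a finite-dimensional isocrystal over $\breve{\mathbb{Q}}_p$. We get a $\sG/I$-equivariant injection
\begin{equation}\label{eq:inertia}
\Hom_I(V,H_{\et})\hookrightarrow\Hom_I(V,\Theta)\otimes W\otimes\pi'.
\end{equation}

Let $\iota\in\Hom_{\sG}(V,H_{\et})$ be nonzero. By \eqref{eq:inertia} and Lemma \ref{lem:support}, $\delta\circ\iota$ is a finite tensor:
\[
\delta\circ\iota=\sum_{i=1}^dh_i\otimes f_i,
\]
where the $h_i\colon V\to\Bb$ are linearly independent, and so are the $f_i\in\omega$. The $h_i$ are equivariant, because $\sG$ acts trivially on $\omega$. Fix a nonzero $v\in V$, and put $c=\iota(v)$ and $E=\sum_iLh_i(v)$. Every nonzero combination of the $h_i$ is injective, so $\dim E=d$.

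(1) The graded pieces of $\Bb$ are the $C(i)\otimes L$ with $0\leq i\leq k$, and $V_\ell$ has weights $0$ and $k+1$. So $\Hom_{\sG}(V_\ell,\Bb)$ is spanned by the inclusion. Thus $\delta\circ\iota$ is $v\mapsto v\otimes f$ for some $f\in\omega$, and $E=Lv$. Since $v$ lies in no other $V_{\ell'}$, we have $\Gamma\cap(E\otimes A)=v\otimes\ell$. By (d), $f\in\Pi'_\ell$.

Conversely, (b) and Proposition \ref{prop:bounded} give an injection $\Pi(V)'\to\Hom_{\sG}(V,H_{\et})$. Since $\delta$ is injective on $H_{\et}$, we have just shown that it is onto. It is an isomorphism of Banach spaces by the closed graph theorem. On balls it is a homeomorphism for the weak topologies, because it is continuous and the balls of $\Pi(V)'$ are compact.

(2) We may assume that $V$ is not isomorphic to any $V_\ell$ over any finite extension of $L$. The space $E$ lies in the $V$-isotypic representation $\sum_ih_i(V)$, so $E\cap V_\ell=0$ for all $\ell$. Hence $Z=\Gamma\cap(E\otimes A)$ contains no nonzero pure tensor, even over $\overline L$. The pure tensors form a closed cone of dimension $d+1$ in the $2d$-dimensional space $E\otimes A$. Therefore
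\[
\dim Z\leq d-1.
\]
So for every line $\ell$, the map $Z\to E\otimes(A/\ell)$ is not surjective. Choose a nonzero linear form $\xi$ on $E$ that kills its image. By (d), $\sum_i\xi(h_i(v))f_i$ is a nonzero element of $\Pi'_\ell$. Thus the finite-dimensional space $\sum_iLf_i$ meets each of the infinitely many $\Pi'_\ell$ nontrivially. This contradicts Lemma \ref{lem:indep}.

(3) By \eqref{eq:inertia}, Frobenius satisfies on $\Hom_I(V,H_{\et})$ its minimal polynomial on $\Hom_I(V,\Theta)$. The roots of this polynomial are units. If $\Hom_I(V,H_{\et})\neq0$, it therefore contains an eigenvector, and by (2) an unramified twist of $V$ is some $V_\ell$. By (a), the minimal polynomial then has simple roots.
\end{proof}

\subsection{Return to the tower}\label{ssec:tower}
We now prove Theorem \ref{thm:main}.

\emph{Coefficients.} It suffices to treat each level and each symmetric power after a finite extension of $L$. This is clear for (2). For (1), the space of continuous equivariant maps between the two sides commutes with such an extension. If it becomes a line spanned by an isomorphism, then any nonzero element of it is an isomorphism.

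\emph{Weights.} By \eqref{eq:model} and Cauchy's formula,
\[
\Sym\BV(1)=\bigoplus_{k,j\geq0}\BL_k\otimes\Sym^k\check W\otimes(\varepsilon\circ\nu)^j.
\]
Twisting $V$ by a character $\chi$ twists $V\otimes\Pi(V)'\otimes\JL^{\lalg}(V)$ by $\chi\circ\nu$. So it suffices to show that the summand $(k,0)$ satisfies the theorem with (1) restricted to the weights $(0,k+1)$. For $k=0$ this is \cite[Th.~0.2]{CDN}, since special and exceptional representations with weights $(0,1)$ are reducible. Let $k\geq1$.

\emph{The curves $X_n$.} Decompose the full cohomology $H_n=H^1_{\et}(X_{n,C},\BL_k)$ under the finite group $\mathrm{Gal}(X_n/\BH)$. The multiplicity of a representation $\tau$ of dimension $>1$ is the space $H_{\et}$ of the cuspidal case. For $\tau=\chi\circ\nrd$, multiply by a locally constant function that transforms by $\chi\circ\nu$. This identifies the $\tau$-part of $H_n$ with $H^1_{\et}(\BH_C,\BL_k)\otimes(\chi\circ\nu)$.

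Now apply Propositions \ref{prop:key}(a) and \ref{prop:mult}. The space $\Hom_{\sG}(V,H_n)$ vanishes unless $V$ is cuspidal, special or exceptional with weights $(0,k+1)$, and $\tau=\JL^\infty(V)\otimes|\nrd|^{-k/2}$ factors through $\mathrm{Gal}(X_n/\BH)$. In that case
\begin{equation}\label{eq:final}
\Hom_{\sG}(V,H_n)\otimes\Sym^k\check W\cong\Pi(V)'\otimes\tau\otimes\Sym^k\check W=\Pi(V)'\otimes\JL^{\lalg}(V).
\end{equation}
For $n$ large, the condition on $\tau$ says only that $p\in\cG$ acts trivially on $\JL^{\lalg}(V)$. The transition maps between these multiplicity spaces are then isomorphisms.

\emph{The spaces $\bM^n_C$.} Let $\mathrm M^n$ be the part of $\bM^n_C$ above $0\in\Z$. It is also an open and closed part of $X_{n,C}$. The group $\sW/I$ permutes the translates of $\mathrm M^n$ simply transitively, and all lattices are invariant. So restriction gives an isomorphism
\[
\Hom_{\sW}\bigl(V,H^1_{\et}(\bM^n_C,\BL_k)\bigr)\xrightarrow{\ \sim\ }\Hom_I\bigl(V,H^1_{\et}(\mathrm M^n,\BL_k)\bigr).
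\]
The right-hand side is a quotient of $\Hom_I(V,H_n)$.

Let $\eta$ be an unramified character of $\sG$. Pull back to $\bM^n_C$, and multiply by the locally constant function that equals $1$ on $\mathrm M^n$ and transforms by $\eta^{-1}\circ\nu$. This gives an equivariant topological embedding
\[
\Hom_{\sG}(V\otimes\eta,H_n)\otimes(\eta\circ\det)\otimes(\eta\circ\nrd)^{-1}\hookrightarrow\Hom_{\sW}\bigl(V,H^1_{\et}(\bM^n_C,\BL_k)\bigr).
\]
By Proposition \ref{prop:mult}(3), the images of these embeddings span the target. So the target vanishes unless $V$ is cuspidal, special or exceptional with weights $(0,k+1)$.

For such a $V$, a character $\eta$ contributes only if $p$ acts trivially on $\JL^{\lalg}(V\otimes\eta)$. This determines $\eta(p)$ up to sign. The two choices have the same image, because the corresponding sign function descends to $X_{n,C}$. Applying \eqref{eq:final} to $V\otimes\eta$ and untwisting gives $\Pi(V)'\otimes\JL^{\lalg}(V)$. Theorem \ref{thm:main} follows. \qed

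\end{document}
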